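\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{proof}[1][Proof]{\medskip\noindent{\bf #1.}}{\hfill\rule{.5em}{1em}\bigskip}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\f}{\mathfrak}
\newcommand{\g}{\mathfrak g}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{On the Levi Factor of the Transvection Group of Parallel Symplectic Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\imath: M \to P$ be a parallel symplectic immersion between symplectic symmetric spaces, for instance an extrinsic symmetric one. We prove that the Levi factor of the transvection algebra of $M$ embeds into that of $P$. Thus $M$ is solvable whenever $P$ is, which was known for flat $P$. Nilpotency is inherited as well.

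For extrinsic symmetric immersions we also describe the Levi factor. The image of $M$ in the semi-simple quotient of $P$ is totally geodesic, except in factors of projective or spherical type, where its Levi factor comes from a Hermitian symmetric space of rank at most two.
\end{abstract}

\section{Introduction}

A symmetric submanifold of a symmetric space can have a much richer transvection group than its ambient space. The round sphere in Euclidean space is the simplest example, and the classification of Ferus (\cite{Ferus}) provides many more. For curved Riemannian ambient spaces, see the work of Nakagawa and Takagi (\cite{NT}) and of Naitoh (\cite{Naitoh}).

The symplectic theory was initiated in \cite{CGRS}. For submanifolds of a symplectic vector space, extrinsic symmetry is locally equivalent to having parallel second fundamental form (\cite{KS}), and Schwachh\"ofer proved in \cite{S} that it forces the transvection group to be solvable. Curved symplectic ambient spaces were considered by Richard (\cite{R}) and by Krantz (\cite{Kr}). The latter classified the extrinsic symmetric subspaces in the case where both spaces are semi-simple, and arrived at the list of \cite{NT}.

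Here we make no assumption on the ambient space. Let $M$ and $P$ be connected symplectic symmetric spaces, and let $\g$ and $\bar\g$ be the Lie algebras of their transvection groups. We call a symplectic immersion $\imath: M \to P$ {\em parallel} if it induces the canonical connection of $M$ and its second fundamental form is parallel. We call it an {\em extrinsic symplectic symmetric immersion} (e.s.s.i.) if the geodesic symmetry at each $p \in M$ is induced by an automorphism of $P$ which acts as the identity on the normal space at $p$. Every e.s.s.i.\ is parallel. For a parallel immersion, however, no transvection of $M$ is required to extend to $P$.

\

\noindent
{\bf Main Theorem} {\em Let $\imath: M \to P$ be a parallel symplectic immersion of symplectic symmetric spaces. Then a Levi algebra of $\g$ is isomorphic to a subalgebra of a Levi algebra of $\bar\g$. In particular, if $\bar\g$ is solvable, then so is $\g$. Moreover, if $\bar\g$ is nilpotent, then so is $\g$.}

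\

The theorem of \cite{S} is the first assertion for a vector space $P$; we do not use it in the proof.

For an e.s.s.i.\ more can be said. Let $\f s$ be the quotient of $\bar\g \otimes \C$ by its radical, regarded as a symmetric pair. The transvections of $M$ extend to $P$ and generate a complex subalgebra $\g' \subset \Der(\f s) = \f s$. By a {\em real form} of a compact Hermitian symmetric space we mean a component of the fixed point set of an anti-holomorphic involutive isometry.

\

\noindent
{\bf Structure Theorem} {\em Let $\imath: M \to P$ be an e.s.s.i. Then $\g \otimes \C$ and $\g'$ have isomorphic Levi algebras, as symmetric pairs. There are decompositions $\f s = \f s_0 \oplus \ldots \oplus \f s_m$ and $\g' = \g_0 \oplus \ldots \oplus \g_m$ with $\g_j \subset \f s_j$, where $\g_0$ is generated by the $(-1)$-eigenspace of the normal reflection in the tangent space of $\f s_0$, so that this factor is totally geodesic, and where for each $j \geq 1$ one of the following holds with some $n \geq 2$.
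\begin{enumerate}
\item $\f s_j$ is the pair $(\f{sl}(n+1,\C), \f{gl}(n,\C))$, and the Levi algebra of $\g_j$ is the complexified pair of a compact Hermitian symmetric space of rank at most two.
\item $\f s_j$ is the pair $(\f{so}(n+1,\C), \f{so}(n,\C))$, and the Levi algebra of $\g_j$ is the complexified pair of the semi-simple part of a real form of such a space.
\end{enumerate}}

\

Every Hermitian symmetric space of rank one or two and each of its real forms does occur. The second case has no counterpart in the list of \cite{Kr}. We do not attempt to classify the radical of $\g$; its derived length is unbounded even for flat $P$.

Section~\ref{sec:prelim} translates the problem into algebra. In section~\ref{sec:trace} we use the symplectic form to derive a trace identity, which shows that certain second fundamental forms are nilpotent. The Main Theorem is proved in section~\ref{sec:levi} and the Structure Theorem in section~\ref{sec:essi}. Section~\ref{sec:examples} contains the examples.

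\section{Preliminaries} \label{sec:prelim}

\subsection{Parallel immersions}

Let $\imath: M \to P$ be parallel, fix $o \in M$, and let $(V, \Om)$ be the tangent space of $P$ at $\imath(o)$. Then $\bar\g = \bar{\f k} \oplus V$, and we put
\[
\rho(x,y) z := [[x,y],z] \qquad (x,y,z \in V),
\]
so that $-\rho$ is the curvature of $P$. Let $V = V_1 \oplus V_2$ be the splitting into tangent and normal space, and let $\sigma$ be the reflection with $\sigma|_{V_i} = (-1)^i$.

The ambient connection on $\imath^* TP$ has the form $\nabla + \La$, where $\nabla$ preserves the tangent and the normal bundle and $\La$ interchanges them. We have
\begin{equation} \label{eq:Lambda}
\La_x \in \f{sp}(V,\Om), \qquad \sigma \La_x = -\La_x \sigma, \qquad \La_x y = \La_y x \qquad (x,y \in V_1).
\end{equation}
Here $\La_x y$ is the second fundamental form, which determines $\La$. Thus $\nabla \La = 0$. It follows that the curvature of $\nabla$ is $-D$, where $D(x,y) := \rho(x,y) + [\La_x, \La_y]$, and that
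\begin{equation} \label{eq:D}
[D(x,y), \sigma] = 0, \qquad [D(x,y), \La_z] = \La_{D(x,y)z} \qquad (x,y,z \in V_1).
\end{equation}
The transvection algebra of $M$ is $\g = \f k \oplus V_1$, where the bracket of $x, y \in V_1$ is $D(x,y)|_{V_1}$. We denote its involution by $d\sigma$.

Let $W_2 \subset V_2$ be the span of all $\La_x y$, and let $W := V_1 \oplus W_2$. This space is invariant under $\sigma$, $\La_x$, $D(x,y)$ and $\rho(x,y)$ for $x,y \in V_1$. By (\ref{eq:D}), the action of $D(x,y)$ on $W$ is determined by its action on $V_1$, so $W$ is a $\f k$-module. Let $H$ be the connected Lie group generated by all $e^{\La_x}$. The argument for the next lemma is familiar from the Riemannian case (cf.\ \cite{J}).

\begin{lem}
For all $h \in H$, $x,y \in V_1$ and $w \in W$ we have
\begin{equation} \label{eq:invariance}
[[hx,hy],hw] = h\, \rho(x,y) w.
\end{equation}
\end{lem}

\begin{proof}
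Write $h = e^{\La_{x_1}} \cdots e^{\La_{x_m}}$. Consider the broken geodesic from $o$ whose successive velocities, on unit time intervals, are $x_1, \ldots, x_m$ when $\imath^*TP$ is trivialized by $\nabla$-parallel transport. In this trivialization $\La$ is constant, so the ambient parallel transport is $h^{-1}$. Hence the ambient triple product of $x,y,w$ at the end point is $h^{-1}[[hx,hy],hw]$. It also equals $D(x,y)w - [\La_x,\La_y]w$, which is constant along the path because the curvature of $M$ is parallel.
\end{proof}

Suppose now that $\imath$ is an e.s.s.i. The induced connection is invariant under all symmetries of $M$, hence canonical, and $\sigma$-invariance forces $\nabla \La = 0$. In the equation $\nabla_x \rho + \La_x \cdot \rho = 0$, the first summand is even and the second is odd under $\sigma$. Thus {\em for an e.s.s.i., $\sigma$ is an automorphism and each $\La_x$ is a derivation of $\rho$}, and hence of $\bar\g$.

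Conversely, let such $\sigma$ and $\La$ satisfy (\ref{eq:Lambda}) and (\ref{eq:D}), and take $P$ simply connected. Then the vector fields $x + \La_x$ generate a group of automorphisms of $P$ which is normalized by $\sigma$. Its orbit through the base point has tangent space $V_1$ and is an e.s.s.i.\ (cf.\ \cite{CGRS, KS, Kr}).

Until the end of section~\ref{sec:essi}, all vector spaces and Lie algebras are complexified, while $H$ remains a real Lie group.

\subsection{Levi subalgebras and reductive pairs} \label{sec:facts}

We use the standard structure theory of Lie algebras (\cite{Bourbaki}) and the following facts.
\begin{enumerate}
\item[(a)] A completely reducible group of automorphisms of a Lie algebra leaves some Levi algebra invariant (\cite{Mostow}).
\item[(b)] Let $\f m = \f m_+ \oplus \f m_-$ be a completely reducible complex linear Lie algebra with an involution. Every nilpotent $0 \neq e \in \f m_-$ lies in an $\f{sl}(2,\C)$-triple $(e, e_0, f)$ with $e_0 \in \f m_+$ and $f \in \f m_-$. Moreover, there is a {\em Cartan subspace}, i.e., a space $\f a$ of commuting semi-simple elements with $\f m_- = \f a \oplus [\f m_+, \f a]$ (\cite{KR}).
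\item[(c)] If $\f m$ is reductive and $U$ is a completely reducible $\f m$-module without non-zero invariants, then $H^1(\f m, U) = 0$ (\cite{HS}).
\end{enumerate}

\section{A trace identity} \label{sec:trace}

\begin{df}
A $\sigma$-invariant subspace $Y = Y_1 \oplus Y_2 \subset W$ is called {\em admissible} if it is invariant under $\La_x$ and $\rho(x,x')$ for $x,x' \in Y_1$, and if there is a filtration $W = W^0 \supset \ldots \supset W^r = 0$, invariant under all $\La_y$, $y \in V_1$, such that for all $x,x' \in Y_1$
\begin{equation} \label{eq:admissible}
\rho(x,x') W^i \subset W^{i+1} \quad \mbox{and} \quad \rho(x, V_1 \cap W^i) W \subset W^{i+1}.
\end{equation}
\end{df}

For $x \in V_1$ we write $x^2 := \La_x x \in V_2$ and $x^3 := \La_x^2 x \in V_1$.

\begin{lem} \label{lem:trace}
If $Y$ is admissible, $x \in Y_1$ and $k \geq 1$ is odd, then
\[
2 \tr_W (\La_x^{k+3}) + \tr_W (\La_x^k \La_{x^3}) = 0.
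\]
\end{lem}

\begin{proof}
Let $L := \La_x$, and put $Sy := \La_y x^2$ for $y \in V_1$. By (\ref{eq:Lambda}) and (\ref{eq:D}) we have $D(x,y) x^2 = 2 L D(x,y) x$, where
\[
D(x,y) x = \rho(x,y) x + L^2 y - Sy, \qquad D(x,y) x^2 = \rho(x,y) x^2 + LSy - \La_{x^3} y.
\]
Therefore,
\[
3 LS y = 2 L^3 y + \La_{x^3} y + 2 L \rho(x,y) x - \rho(x,y) x^2.
\]
Apply $L^k$ and take the trace with respect to $y \in V_1$. The last two terms lower the filtration and so do not contribute. Since $\Om(Sy,z) = -\Om(x^2, \La_y z)$ is symmetric in $y$ and $z$, the operator $S$ is skew-adjoint on $V_1$, whereas $L^{k+1}$ is self-adjoint. Hence the left hand side does not contribute either, and the asserted identity holds for traces over $V_1$.

For any $z \in V_1$, cyclicity of the trace and passing to adjoints give $\tr_{V_2}(L^k \La_z) = \tr_{V_1}(\La_z L^k) = \tr_{V_1}(L^k \La_z)$. As $L$ maps $V$ into $W$, the traces over $W$ are twice those over $V_1$.
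\end{proof}

\begin{prop} \label{prop:nil}
If $Y$ is admissible, then $\La_x$ is nilpotent for all $x \in Y_1$.
\end{prop}

\begin{proof}
We use induction on $\dim Y$. Let $\mathcal A \subset \mathrm{End}(W)$ be the associative algebra generated by $\sigma$ and all $\La_x$, $\rho(x,x')$ with $x,x' \in Y_1$. Let $\hat W$ be the direct sum of the composition factors of $W$, and let $\la(x)$ be the action of $\La_x$ on $\hat W$. We must show that $\la = 0$. Suppose otherwise.

By (\ref{eq:admissible}), the $\rho(x,x')$ generate a nilpotent ideal of $\mathcal A$, so they act trivially on $\hat W$. Thus
\begin{equation} \label{eq:lambda}
[[\la(x), \la(y)], \la(z)] = \la(D(x,y)z).
\end{equation}
So $\f m_- := \la(Y_1)$ and $\f m_+ := [\f m_-, \f m_-]$ form a Lie algebra $\f m$ with the involution $\mathrm{Ad}_\sigma$. It is completely reducible, since each composition factor has the form $U' + \sigma U'$ with $U'$ irreducible under $\f m$.

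Let $Y' \subsetneq Y$ be a maximal $\mathcal A$-submodule. It is admissible, so by induction the linear space $Z := \la(Y'_1)$ consists of nilpotent elements. The quotient $U := Y/Y'$ occurs in $\hat W$; we write $\bar x \in U$ for the class of $x \in Y_1$. The $\f m$-invariants of $U$ form an $\mathcal A$-submodule, which leaves two cases.

{\em Case 1: $\f m$ acts trivially on $U$.} Then $D(x,y)z$ and $x^3$ lie in $Y'$ for $x,y,z \in Y_1$. Thus $[\f m_+, \f m_-] \subset Z$ and $\la(x^3) \in Z$.

{\em Case 2: $U$ has no non-zero invariants.} Since $\la(x) \bar y = \la(y) \bar x$, the equation $\la(y) = 0$ implies $\bar y = 0$. So we may define $c: \f m \to U$ by $c(\la(x)) := \bar x$ and $c(\f m_+) := 0$. This is a cocycle by (\ref{eq:lambda}). By \ref{sec:facts}(c) there is a $v \in U$ with $\bar x = \la(x) v$ and $\f m_+ v = 0$. Thus $Z = \{a \in \f m_- \mid av = 0\}$.

We claim that $Z = 0$. Otherwise, complete $0 \neq e \in Z$ to a triple $(e, e_0, f)$ as in \ref{sec:facts}(b). In Case 1 we have $f = -\frac12 [e_0,f] \in Z$. In Case 2 we have $ev = e_0 v = 0$, whence $fv = 0$ and again $f \in Z$. But $e + f$ is not nilpotent, which proves the claim.

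Let $\f a \neq 0$ be a Cartan subspace, let $pr: \f m_- \to \f a$ be the projection along $[\f m_+, \f a]$, and let $s: \f a \to Y_1$ be a linear right inverse of $\la$. The homogeneous cubic map $a \mapsto pr\, \la(s(a)^3)$ either has a non-trivial zero, or induces a holomorphic self-map of $\mathbb P(\f a)$, which has a fixed point by the Lefschetz theorem. In either event there are $a \neq 0$ and $\mu \in \C$ such that $x := s(a)$ satisfies
\[
pr\, \la(x^3) = \mu a.
\]
Since $\tr(a^k [\f m_+, \f a]) = 0$, Lemma~\ref{lem:trace} yields $\tr(a^{k+1}(2a^2 + \mu)) = 0$ for all odd $k$. Hence every non-zero eigenvalue of $a$ has square $-\mu/2$. As $a \neq 0$ is semi-simple, we get $\mu \neq 0$ and $a^3 = -\frac\mu2 a$.

In Case 1, $\la(x^3) = 0$ contradicts $\mu \neq 0$. In Case 2, the class of $x^3$ in $U$ is $a^3 v = -\frac\mu2 \bar x$. Since $Z = 0$, this gives $\la(x^3) = -\frac\mu2 a$. So $\mu = -\mu/2$, which is again a contradiction.
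\end{proof}

\section{The Levi factor of a parallel immersion} \label{sec:levi}

Let $\f c \subset \bar\g$ be the subalgebra generated by $W$, and let $\f r$ be its radical. Since $\g$ need not act on $\f c$, we first pass to a larger Lie algebra on which it does.

For $w \in W$ define $\tilde w: H \to \f c$ by $\tilde w(h) := hw$. Let $\f b$ be the Lie algebra, possibly of infinite dimension, which these analytic maps generate under the pointwise bracket. We identify $W$ with its image in $\f b$. The left invariant vector field $\La_x$ is a derivation of $\f b$ which restricts to $\La_x$ on $W$. By (\ref{eq:invariance}), $\ad [\tilde x, \tilde y]$ restricts to $\rho(x,y)$ for $x,y \in V_1$. A derivation of $\f b$ is determined by its restriction to $W$. Hence the Lie algebra
\[
\f d \subset \f{gl}(W) \quad \mbox{generated by all $\La_x$ and $\rho(x,y)$ with $x,y \in V_1$}
\]
acts on $\f b$ by derivations. By (\ref{eq:Lambda}) and (\ref{eq:D}) we obtain a homomorphism
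\[
\Phi: \g \longrightarrow \f d + \ad \f b \subset \Der(\f b), \qquad \Phi(D + x) := D + \La_x + \ad \tilde x \qquad (D \in \f k,\ x \in V_1).
\]
Explicitly,
\begin{equation} \label{eq:Phi}
(\Phi(D+x) \tilde w)(h) = h (D + \La_x) w + [hx, hw] \in V \oplus \bar{\f k}.
\end{equation}
If this vanishes identically, then $D = 0$, $\La_x|_W = 0$ and $\rho(x,V_1) = 0$. So $\ker \Phi$ is central in $\g$.

Throughout this section, $\f l$ is the complexification of a real $d\sigma$-invariant Levi algebra of $\g$. Being a quotient of $\g$, it is generated by $\f l \cap V_1$.

\subsection{The radical}

Let $R := \{x \in V_1 \mid Hx \subset \f r\}$.

\begin{prop} \label{prop:radical}
$\La_x$ is nilpotent for all $x \in [\f k, R]$. If $\bar\g$ is nilpotent, this holds for all $x \in V_1$.
\end{prop}

\begin{proof}
Choose a maximal chain of ideals $\f c = \f c^0 \supset \ldots \supset \f c^r = 0$. Then $\f r$ acts on $\f c^i/\f c^{i+1}$ by a character $\mu_i$ which vanishes on $[\f c, \f r]$. Let $W^i := \{w \in W \mid Hw \subset \f c^i\}$, and let $I$ be the set of $i$ with $V_1 \cap W^i \neq V_1 \cap W^{i+1}$. Put
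\[
\f r_0 := \{u \in \f r \mid \mu_i(u) = 0 \mbox{ for all } i \in I\}, \qquad W' := \{w \in W \mid Hw \subset \f r_0\}.
\]
By (\ref{eq:invariance}), the spaces $W^i$ and $W'$ are $\f d$-invariant. The space $Y := (W' \cap V_1) \oplus (W' \cap V_2)$ is admissible. Indeed, the first inclusion in (\ref{eq:admissible}) holds as $[hx,hx'] \in [\f c, \f r]$. For the second, let $x \in Y_1$ and $y \in V_1 \cap W^i$. Then $[hx,hy] \in \f c^{i+1}$, because $\mu_i(hx) = 0$ if $i \in I$, and $y \in W^{i+1}$ if $i \notin I$.

If $\bar\g$ is nilpotent, then $Y = W$. So by Proposition~\ref{prop:nil} it remains to show that $[\f k, R] \subset W'$.

Let $x \in R$ and $i \in I$. The map $y \mapsto \rho(x,y)x$ acts on $(V_1 \cap W^i)/(V_1 \cap W^{i+1})$. Let $y$ represent an eigenvector with eigenvalue $t$. By (\ref{eq:invariance}), we have $(\mu_i(hx)^2 + t)\, hy \in \f c^{i+1}$ for all $h$. Since $y \notin W^{i+1}$ and these functions of $h$ are analytic, $\mu_i(hx)$ is constant. Differentiating, we get $\La_a x \in W'$ for all $a \in V_1$. Also, $\rho(a,b)x \in W'$ for $a,b \in V_1$, as $[\f c, \f r] \subset \f r_0$. Thus $D(a,b)x \in W'$.
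\end{proof}

\begin{cor} \label{cor:radical}
Let $\f l_0$ be an ideal of $\f l$ whose projection $\f p'$ to $V_1$ is contained in $R$. Then $\f l_0 = 0$.
\end{cor}

\begin{proof}
The ideal $\f l' := \f l_0 + d\sigma(\f l_0)$ is generated by $\f l' \cap V_1 = \f p'$, and $\f p' \subset [\f k, \f p']$ by semi-simplicity. The maps in $\f b$ with values in $\f r$ form a solvable $\f d$-invariant ideal $\f b'$, and $\Phi(\f l') \subset \f d + \ad \f b'$. Hence $\f l'$ embeds into $\f d/(\f d \cap \ad \f b')$, with $x \in \f p'$ going to the class of $\La_x$. By Proposition~\ref{prop:radical}, all elements of $\f p'$ are nilpotent in $\f l'$. So $\f p' = 0$ by \ref{sec:facts}(b).
\end{proof}

\subsection{The semi-simple quotient}

We now show that the action of $\f l$ on $\f b$ descends to $\f c/\f r$. Let $\f h \subset \f d$ be the subalgebra generated by the $\La_x$; it is an ideal by (\ref{eq:D}). Let $\Pi \subset \bigwedge^2 W$ be the $\f h$-module generated by $\bigwedge^2 V_1$. It is invariant under $\sigma$ and all $D(x,y)$, hence under $\f d$. The bracket maps $\Pi$ to elements of $\f b$ whose inner derivations form an ideal $\f j$ of $\f d$, and $\f d = \f h + \f j$.

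In a $\sigma$-invariant Levi algebra of $\f d$, let $\f q$ be the ideal complementary to the intersection with $\f j$. Then $\f q \subset \f h$ is $\sigma$-invariant, and on every irreducible $\f d$-module the actions of $\f q$ and $\f j$ commute.

Let $\f n = W \oplus \f n_2 \oplus \f n_3 \oplus \ldots$ be the free Lie algebra on $W$ modulo the ideal generated by $\Pi$. Both $\f d$ and $\sigma$ act on it and preserve
\[
W_* := \{w \in W \mid [\f n_2, w] = 0\}.
\]

\begin{lem} \label{lem:n2}
$\f h$ acts trivially on $\f n_2 = \bigwedge^2 W/\Pi$, and the operators $\La_b \La_a$ with $a,b \in V_1$ commute with each other on $V_1/(V_1 \cap W_*)$.
\end{lem}

\begin{proof}
We calculate in $\f n$ with $x,y,z,w \in V_1$. Applying $\La_x$ to $[y,z] = 0$ shows that $[\La_x y, z]$ is symmetric in $x,y,z$. Thus $\La_w [\La_x y, z] = [\La_x y, \La_w z]$ is symmetric in all four variables. It changes sign when $(x,y)$ and $(w,z)$ are interchanged, so it vanishes. Hence the elements $[\La_x y, z]$ span $\f n_2$ and are annihilated by $\f h$.

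Next, $q(x,y,z,w) := [[\La_x y, z], w]$ is totally symmetric, since $[z,w] = 0$. Applying $\La_a$ and then $\La_b$ to it gives $q(x,y,z,Cw)$ with $C := \La_b \La_a$. By symmetry, $C$ may be moved from any argument of $q$ to any other. For two such operators we obtain $q(x,y,z,CC'w) = q(x,C'y,Cz,w) = q(x,y,z,C'Cw)$, so that $[C,C']w \in W_*$.
\end{proof}

\begin{lem} \label{lem:q}
We have $\f q W \subset W_*$.
\end{lem}

\begin{proof}
Suppose not. Regard $W/W_*$ as a module over the associative algebra generated by $\sigma$ and the $\La_a$, and let $U = U_1 \oplus U_2$ be a composition factor on which $\f q$ acts non-trivially. Then $U_1 \neq 0$. It is a simple module over the corner algebra of the idempotent $\frac12(1-\sigma)$, and as such it determines $U$. This corner algebra is generated by $1$ and the $\La_b \La_a$. By Lemma~\ref{lem:n2}, $U_1$ is therefore a line on which $\La_b \La_a$ acts by a scalar $g(a,b)$. We have $g \neq 0$, as otherwise the $\La_a$ would act trivially on the simple module $U$.

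By commutativity, there is a non-zero linear form $\ell$ on $V_1/(V_1 \cap W_*)$ with $\ell(\La_b \La_a w) = g(a,b) \ell(w)$. The left hand side is symmetric in $a$ and $w$, so $g(a,b) = \ell(a) m(b)$ for a linear form $m \neq 0$. Hence $\ell'(\La_a w) := \ell(a) \ell(w)$ is a well defined linear form on $W_2$. We extend $\ell$ and $\ell'$ by zero to $W$. On the quotient $(\ell, \ell'): W \to \C^2$, the operator $\La_a$ acts as
\[
\begin{pmatrix} 0 & m(a) \\ \ell(a) & 0 \end{pmatrix}.
\]
This simple module is isomorphic to $U$. So $\f q$ maps onto $\f{sl}(2,\C)$, and $\ell$, $m$ are linearly independent.

The flow of $D := D(a,b)$ permutes the finitely many characters of the corner algebra, so it fixes $g$. Thus $\ell \circ D = d\, \ell$ and $\ell' \circ D = 2d\, \ell'$ for some $d \in \C$. Therefore $\C^2$ is a $\f d$-module, on which $\rho(a,b)$ acts as $\diag(d - k, 2d + k)$ with $k := m(a)\ell(b) - m(b)\ell(a)$. Since $\f j$ commutes with $\f q$ on $\C^2$, it acts by a character $\chi$, and we conclude that
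\begin{equation} \label{eq:chi}
\chi(\rho(a,b)) = -3 (m(a)\ell(b) - m(b)\ell(a)).
\end{equation}
We shall see that this contradicts $\dim \f c < \infty$.

Let $t \in \f q$ be a semi-simple element which commutes with $\sigma$ and acts on $\C^2$ as $\diag(-1,1)$. We call its eigenvalues {\em weights}. The character $\chi$ vanishes on elements of non-zero weight. By (\ref{eq:chi}), the span of $\rho(V_1,V_1)$ contains an element $z$ of weight $0$ with $\chi(z) \neq 0$. Choose $e \in V_1$ of weight $-1$ with $\ell(e) = 1$ in the generalized $\chi(z)$-eigenspace of $z$. As $z$ is the restriction of an inner derivation of $\f c$, it follows that $\ad e$ is nilpotent on $\f c$. By (\ref{eq:chi}) we may also choose $f \in V_1$ of weight $1$ with $\chi(\rho(f,e)) = 1$. Then $\ell(f) = 0$, and so $\chi(\rho(f, \cdot)) = \ell$.

Let $e_1, \ldots, e_j \in V_1$ have weight $-1$, and let $w \in W$ have weight $1$. We claim that the element
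\[
u := (\ad f)^j \ad e_1 \cdots \ad e_j\, w \in \f c
\]
lies in $W$, and that
\begin{equation} \label{eq:verma}
\ell'(u) = \ell(e_1) \cdots \ell(e_j)\, \ell'(w) \prod_{i=1}^j \binom{i+1}{2}.
\end{equation}
Indeed, move one factor $\ad f$ to the right. Its commutator with $\ad e_i$ is $\ad [f,e_i]$, which acts on each of the $j - i + 1$ entries $e_{i+1}, \ldots, e_j, w$ by $\rho(f,e_i)$. This operator preserves $V_1$ and the weights, and it acts on $\C^2$ as the scalar $\ell(e_i)$. We get $\binom{j+1}{2}$ such terms. In the one remaining term, $[e_j, w]$ is replaced by $[e_j, [f,w]]$. Now $f \wedge w$ has weight $2$, so it lies in $\Pi$ by Lemma~\ref{lem:n2}. Hence $[e_j,[f,w]]$ is an element of $W$ of weight $1$ whose image in $\C^2$ is zero. The claim follows by induction on $j$.

For $e_1 = \ldots = e_j = e$ and $\ell'(w) \neq 0$, equation (\ref{eq:verma}) contradicts the nilpotency of $\ad e$.
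\end{proof}

\begin{prop} \label{prop:descend}
Let $\f i \subset \f b$ be an ideal such that $\f b/\f i$ is finite dimensional and semi-simple. Then $\Phi(\f l)$ preserves $\f i$.
\end{prop}

\begin{proof}
Write $W = W^{\f q} \oplus \f q W$, where $W^{\f q}$ is the space of invariants. In $\f n$ we have $[W^{\f q}, \f q W] = 0$ by Lemma~\ref{lem:n2}, and $[\f n_2, \f q W] = 0$ by Lemma~\ref{lem:q}. So $[\f q W, \f q W]$ is central. Hence for $j \geq 3$ the space $\f n_j$ is spanned by brackets of elements of $W^{\f q}$, and $\f q$ acts trivially on it.

Let $\f b_j \subset \f b$ be spanned by the brackets of at most $j$ elements of $W$. Since $\f j W \subset W$, the module $\f b_j/\f b_{j-1}$ is a quotient of $\f n_j$ for $j \geq 3$. By complete reducibility, $\f q\, \f b \subset \f b_2$. Thus $\f q$ lies in the ideal $\f d_0 \subset \f d$ of elements which have finite rank on $\f b$. So $\f d/(\f d_0 + \f j)$ is solvable, and therefore $\Phi(\f l) \subset \f d_0 + \ad \f b$.

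It remains to show that each $\delta \in \f d_0$ preserves $\f i$, which is a standard argument. Let $\delta$ satisfy a monic polynomial of degree $k$, and let $u$ be an iterated bracket of $u_1, \ldots, u_k \in \f i$. By the Leibniz rule, $\delta^j u \in \f i$ for $j < k$, hence also for $j = k$. But modulo $\f i$, the element $\delta^k u$ is $k!$ times the corresponding bracket of the $\delta u_i$. So $(\delta \f i + \f i)/\f i$ is a nilpotent ideal of $\f b/\f i$, and hence zero.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
For each $h \in H$, evaluation at $h$ gives a surjection $\f b \to \f c/\f r$. By Proposition~\ref{prop:descend}, $\Phi$ induces homomorphisms
\[
\varphi_h: \f l \longrightarrow \Der(\f c/\f r) = \f c/\f r,
\]
which depend continuously on $h$ by (\ref{eq:Phi}). For a coroot $X$ of a simple ideal of $\f l$, the number $\tr \varphi_h(X)^2$ is an integer, and it vanishes precisely if $\varphi_h$ vanishes on this ideal. Therefore $\f l_0 := \ker \varphi_h$ does not depend on $h$.

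Let $D + x \in \f l_0$. As $\f c$ is invariant under the involution of $\bar\g$, so is $\f r$, and (\ref{eq:Phi}) gives $[hx, W] \subset \f r$ for all $h$. Since $W$ generates $\f c$ and $\f c/\f r$ has trivial center, we get $x \in R$. Thus $\f l_0 = 0$ by Corollary~\ref{cor:radical}. The injection $\varphi_1$ is defined over $\R$, and a Levi algebra of the real form of $\f c$ is contained in one of $\bar\g$. This proves the first assertion.

Now let $\bar\g$ be nilpotent. Then $\f b$ is nilpotent and finitely generated, hence finite dimensional. For $x \in V_1$, the derivation $\Phi(x)$ acts as $\La_x$ on the quotients of the lower central series of $\f b$. These are quotients of tensor powers of $W$, so $\Phi(x)$ is nilpotent by Proposition~\ref{prop:radical}. As $\ker \Phi$ is central, $x$ is $\ad$-nilpotent in $\g$. We already know that $\g$ is solvable, so $V_1$ lies in its nilradical. Since $V_1$ generates $\g$, the proof is complete.
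\end{proof}

\section{Extrinsic symmetric immersions} \label{sec:essi}

In this section, $\imath$ is an e.s.s.i. Following the idea of \cite{Ferus}, we work with a Jordan triple system; here it lives on a quotient of the ambient tangent space.

For a symplectic basis $\{e_i, f_i\}$ of $V$, let $A := \sum_i \rho(e_i,f_i)$. By the Bianchi identity,
\[
\beta(x,y) := \Om(Ax,y) = \tr_V (\ad y \ad x),
\]
which is half the Killing form of $\bar\g$. So $\ker A$ is an ideal of the Lie triple system $(V,\rho)$ and lies in the radical of $\bar\g$, and $\beta$ is non-degenerate on $\tilde V := V/\ker A$. We denote $\beta$-adjoints by a star. As $A$ does not depend on the basis, it commutes with $\sigma$, with the $\La_x$ and with $\bar{\f k}$. Since $A$ is also a derivation of $\rho$, we have $\rho(x,Au) = \rho(u,Ax)$.

Thus $s(x,u,z,w) := \Om(\rho(x,Au)z,w)$ is symmetric in $(x,u)$ and in $(z,w)$, and the Bianchi identity reads
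\begin{equation} \label{eq:s}
s(x,u,z,w) - s(z,u,x,w) = \beta(\rho(x,z)u,w).
\end{equation}
Using this twice, we get $s(x,u,z,w) - s(z,w,x,u) = \beta(\rho(x,z)u,w) + \beta(\rho(u,w)z,x) = 0$. So $s$ descends to $\tilde V$ in all its arguments. Define operators on $\tilde V$ by
\[
\beta(\Sigma(x,u)z,w) := s(x,u,z,w), \qquad T(x,u) := \tfrac12 (\rho(x,u) - \Sigma(x,u)).
\]
Then $A\Sigma(x,u) = \rho(x,Au)$, $T(x,u)^* = T(u,x)$ and $\rho(x,u) = T(x,u) - T(u,x)$. By (\ref{eq:s}), $T(x,u)z$ is symmetric in $x$ and $z$. Let
\[
\f{str} := \{E \in \mathrm{End}(\tilde V) \mid [E, T(x,u)] = T(Ex,u) - T(x,E^*u) \mbox{ for all } x,u\}.
\]
For $u \in V_1$ we write $\La_u = E_u + F_u$, where $E_u$ vanishes on $V_2$ and $F_u$ on $V_1$. On $\tilde V$ we have $F_u = -E_u^*$.

\begin{lem} \label{lem:jordan}
All $T(x,u)$ lie in $\f{str}$, so that $(\tilde V, T)$ is a Jordan triple system. For $x,u,z \in V_1$ we have $E_u, F_u \in \f{str}$, and $K := T(x,u) + [E_x,F_u]$ commutes with $\sigma$ and satisfies $[K,E_z] = E_{Kz}$ on $\tilde V$.
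\end{lem}

\begin{proof}
Symplectic derivations of $\rho$ preserve $\beta$ and $T$, so $\rho(x,u)$ and $\La_u$ lie in $\f{str}$.

We claim that $E \in \f{str}$ whenever $E = E^*$ and $AE$ is a derivation of $(V,\rho)$. The derivation property says that
\[
[E, \rho(x,u)] = \Sigma(x,Eu) - \Sigma(Ex,u).
\]
This means that the tensor
\[
\beta\bigl(([E,T(x,u)] - T(Ex,u) + T(x,Eu))z, w\bigr)
\]
is symmetric in $(x,u)$. By the symmetries of $T$, it is also symmetric in $(x,z)$ and in $(u,w)$, and it changes sign when these two pairs are interchanged. So it vanishes, as claimed. In particular $\Sigma(x,u) \in \f{str}$, and hence $T(x,u) \in \f{str}$.

For $u,y \in V_1$ we have $\La_{Au} y = \La_y Au = A \La_u y$. So $\La_{Au}$ and $-A\La_u\sigma$ agree on $V_1$. Both lie in $\f{sp}(V,\Om)$ and anti-commute with $\sigma$, whence
\[
\La_{Au} = A(E_u - F_u).
\]
By the claim, $E_u - F_u \in \f{str}$, and therefore $E_u, F_u \in \f{str}$.

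Finally, $D(x,Au) = AD'$ with $D' := \Sigma(x,u) - [E_x,F_u] + [F_x,E_u]$. By (\ref{eq:D}), both $D(x,u)$ and $D'$ have the two properties asserted for $K$, and $K = \frac12(D(x,u) - D')$.
\end{proof}

We need two more published results. First, a finite dimensional complex Jordan triple system has a nilpotent radical, invariant under automorphisms and under $\f{str}$, such that for the quotient $J$ the Jordan pair $(J,J)$ is a direct sum of simple pairs (\cite{Loos}). By the Tits--Kantor--Koecher construction, each of these has the form $(\f t_1, \f t_{-1})$ for a simple graded Lie algebra $\f t = \f t_{-1} \oplus \f t_0 \oplus \f t_1$, and $\f t_0$ is its derivation algebra. Second, unless $\f t = \f{sl}(n+1,\C)$ with $\dim \f t_1 = n$, every symmetric bilinear map $\alpha: \f t_1 \times \f t_1 \to \f t_1$ with all $\alpha(v, \cdot) \in \f t_0$ is given by $\alpha(v,w) = [[a,v],w]$ for some $a \in \f t_{-1}$ (\cite[Theorem 5.3]{Y}).

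\begin{proof}[Proof of the Structure Theorem]
The span of the $D(x,y) \in \f{gl}(V)$ and $V_1$ form a Lie algebra $\hat\g$, which by (\ref{eq:D}) is a central extension of $\g$. It acts on $\bar\g$ via $x \mapsto \La_x + \ad x$, and $\g'$ is its image in $\Der(\f s)$. If $D + x$ acts trivially on $\f s$, then $x$ lies in the radical of $\bar\g$. This radical is $H$-invariant, so $x \in R$. By Corollary~\ref{cor:radical}, the kernel of $\hat\g \to \g'$ is solvable. This proves the first assertion.

Let $J$ be the quotient of $\tilde V$ by its Jordan radical. The tangent space of $\f s$ is the quotient of the Lie triple system $(J,\rho)$ by its radical. By Lemma~\ref{lem:jordan}, the second fundamental form induces a symmetric bilinear map
\[
\alpha: J \times J \longrightarrow J, \qquad \alpha(v,w) := E_{(v - \sigma v)/2}\, w,
\]
and each $\alpha(v,\cdot)$ is a component of a derivation of the pair $(J,J)$. Derivations preserve the simple summands. So by symmetry, $\alpha$ is the direct sum of its restrictions to the spaces $\f t_1$.

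The operators $\alpha(v,\cdot)$ have square zero, hence trace zero. On the other hand, $\tr_{\f t_1} \ad [a,v]$ is a non-degenerate pairing of $\f t_{-1}$ and $\f t_1$. So $\alpha$ vanishes on $\f t_1$ unless $\f t = \f{sl}(n+1,\C)$ with $\dim \f t_1 = n \geq 2$. As $\alpha(\sigma v, w) = -\alpha(v,w)$, every $\f t_1$ on which $\alpha \neq 0$ is $\sigma$-invariant.

Let $J_1, \ldots, J_m$ be the simple ideals of the triple system $J$ on which $\alpha \neq 0$, and let $J_0$ be the sum of the others. Since $F_u$ is minus the adjoint of $E_u$ for the non-degenerate symmetric form $\tr T(x,y)$ on $J$, the map $\La$ splits accordingly and vanishes on $J_0$. This gives the decompositions of $\f s$ and $\g'$, and the description of $\g_0$.

Fix $j \geq 1$, and consider the Tits--Kantor--Koecher algebra $J_j^- \oplus \f{str}(J_j) \oplus J_j^+$ with
\[
[x^+,u^-] = T(x,u), \qquad [E,x^+] = (Ex)^+, \qquad [E,u^-] = -(E^*u)^-.
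\]
It has the involution $\theta$ with $\theta x^\pm = x^\mp$ and $\theta E = -E^*$, whose fixed algebra is identified with $\f s_j$ via $x \mapsto x^+ + x^-$. There are two cases.
\begin{enumerate}
\item It consists of two copies of $\f{sl}(n+1,\C)$ interchanged by $\theta$. Then $\f s_j$ is the first pair in the theorem.
\item It is a single copy. Then $T(x,u)z = b(x,u)z + b(z,u)x$ for a non-zero multiple $b$ of the trace form. So $\rho(x,u)z = b(z,u)x - b(z,x)u$, and $\f s_j$ is the second pair.
\end{enumerate}

For $x \in J_j$ with $\sigma x = -x$, put $\hat x^+ := x^+ + E_x$ and $\hat x^- := \theta \hat x^+ = x^- + F_x$. By Lemma~\ref{lem:jordan},
\[
[\hat x^+, \hat u^+] = 0, \qquad [\hat x^+, \hat u^-] = K, \qquad [K, \hat z^+] = \widehat{Kz}{}^+.
\]
So these elements generate a $\theta$-invariant graded Lie algebra $\f e = \f e_{-1} \oplus \f e_0 \oplus \f e_1$. Its fixed algebra $\f e^\theta$ is generated by the elements $\hat x^+ + \hat x^- = x + \La_x$, and hence equals $\g_j$. In the first case, $\f e$ is the sum of its intersections with the two copies of $\f{sl}(n+1,\C)$, each isomorphic to $\g_j$, and we replace $\f e$ by one of them.

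By \ref{sec:facts}(a), $\f e$ has a graded Levi algebra $\f u = \f u_{-1} \oplus \f u_0 \oplus \f u_1$, which is $\theta$-invariant in the second case. It is generated by $\f u_{\pm1}$, so it is the complexified pair of a compact Hermitian symmetric space $X$, possibly a point. In the second case, choose the compact form of $\f u$ invariant under $\theta$ and the circle group of the grading. Then $\theta$ induces an anti-holomorphic involutive isometry of $X$ fixing the base point, and the semi-simple part of $\f u^\theta$ is a Levi algebra of $\g_j$.

It remains to bound the rank $r$ of $X$. The standard module of $\f{sl}(n+1,\C)$ is $\C \oplus \f t_1$. We give degree $0$ to $\C$, and degrees $1$ and $2$ to the $(-1)$- and $(+1)$-eigenspaces of $\sigma$ in $\f t_1$. Then $\f e_{\pm1}$ has degree $\pm1$, and no non-zero element of $\f e_1$ annihilates $1 \in \C$. Take $r$ strongly orthogonal roots with root vectors $u_1, \ldots, u_r \in \f u_1$. They define commuting copies of $\f{sl}(2,\C)$, and for each of them $1$ is a lowest weight vector of non-zero weight. So $u_1 \cdots u_r \cdot 1$ is a non-zero vector of degree $r$, and $r \leq 2$.
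\end{proof}

\section{Examples} \label{sec:examples}

\subsection{The exceptional factors}

Every compact Hermitian symmetric space $X$ of rank one or two has a full parallel K\"ahler embedding into some $\C\mathbb P^n$ which is not totally geodesic (\cite{NT}). The normal reflections are isometries of $\C\mathbb P^n$, so this is an e.s.s.i., and it realizes the first case of the Structure Theorem.

Consider a real form of $X$ through $o$. By Calabi's rigidity theorem, the involution of $X$ extends to a complex conjugation of $\C\mathbb P^n$. Its differential preserves $\rho$, $\sigma$ and $\La$ and reverses $\Om$. Let $V'$ and $V''$ be its $(+1)$- and $(-1)$-eigenspaces. Pull back $\rho$, $\La$ and $\Om/t$ by the map which is $1$ on $V'$ and $t$ on $V''$. Then the symplectic form does not depend on $t$, while $\rho$ and $\La$ are polynomials in $t^2$. So all identities persist at $t = 0$ and define an e.s.s.i. There, $V''$ is a solvable ideal whose quotient is the tangent space of $\R\mathbb P^n$, and $\La$ induces the second fundamental form of the real form in $\R\mathbb P^n$. This realizes the second case.

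\subsection{The derived length}

The derived length of $\g$ cannot be bounded in terms of that of $\bar\g$. Let $G = G^{ev} \oplus G^{odd}$ be the exterior algebra of $\R^m$ with $m$ even, and let $\int$ denote the top coefficient. On $B := G^{odd} \oplus G^{odd}$ consider the symmetric map $\eps(x,y) := x_1 y_2 - x_2 y_1 \in G^{ev}$. Let $V$ be the sum of two isotropic copies of $B \oplus G^{ev}$, marked by $\pm$, with
\[
\Om((x + a)^+, (y + b)^-) := \textstyle\int (\eps(x,y) + ab).
\]
Put $\rho := 0$, $V_1 := B^+ \oplus B^-$ and
\[
\La_{x^\pm} y^\pm := \eps(x,y)^\pm, \qquad \La_{x^\pm} a^\mp := -(ax)^\mp, \qquad \La_{x^\pm} y^\mp := 0, \qquad \La_{x^\pm} a^\pm := 0.
\]
Then (\ref{eq:Lambda}) holds, $D(x^\pm,y^\pm) = 0$, and
\[
D(x^\pm,y^\mp) z^\pm = (\eps(x,z) y)^\pm, \qquad D(x^\pm,y^\mp) a^\pm = -(\eps(x,y) a)^\pm.
\]
So (\ref{eq:D}) amounts to $\eps(x,y)\eps(z,w) + \eps(x,z)\eps(y,w) + \eps(x,w)\eps(y,z) = 0$, which follows by polarizing $\eps(x,x)x = 0$. We obtain an e.s.s.i.\ into the vector space $V$.

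For odd $d$, let $\f p_d \subset V_1$ consist of the elements whose entries have degree at least $d$. Then $[[\f p_d, \f p_d], \f p_d] = \f p_{3d}$ in $\g$. Hence the $j$-th derived algebra of $\g$ contains $\f p_{3^j}$, which is non-zero as long as $3^j < m$.

\end{document}
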